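# Cyclic Sylow subgroups and Galois action on the principal block: a short proof without the classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rizo, Schaeffer Fry and Vallejo proved that, for $p\in\{2,3\}$, a nontrivial Sylow $p$-subgroup of a finite group is cyclic if and only if a certain Galois automorphism fixes exactly $p$ irreducible characters of $p'$-degree in the principal block. Their proof uses the classification of finite simple groups. We give a short proof from textbook character theory. The same argument gives a cyclicity criterion for every prime.

## 1. Introduction

Throughout, $G$ is a finite group, $p$ is a prime dividing $|G|$, and $P$ is a Sylow $p$-subgroup of $G$. Let $\mathcal G$ be the Galois group over $\mathbb Q$ of the $|G|$-th cyclotomic field. Let $\sigma\in\mathcal G$ fix the roots of unity of $p'$-order and raise those of $p$-power order to the power $p+1$. (This is $\sigma_1$ in [RSV].) Write $B$ for the set of irreducible complex characters in the principal $p$-block of $G$, and put

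$$X=\{\chi\in B:\ p\nmid\chi(1),\ \chi^\sigma=\chi\}.$$

**Theorem A** (Rizo–Schaeffer Fry–Vallejo [RSV, Theorem A]). *Let $p\in\{2,3\}$. Then $|X|=p$ if and only if $P$ is cyclic.*

### Previous work

In [RSV], the "only if" direction is reduced to simple groups, using the Alperin–Dade theorem and an analysis of blocks with normal defect group. The simple groups are then checked family by family, using the classification, Lusztig's theory and computer character tables. The "if" direction uses Navarro's theorem [N2, Theorem 3.4], which rests on Dade's theory of blocks with cyclic defect groups. I know of no simpler proof in the literature.

Later papers treat 2-generated Sylow subgroups [NRSV, KMRS], and prove the bound $|X|\ge\lceil 2\sqrt{p-1}\,\rceil$ together with its case of equality [MMSV]. They also depend on the classification. Hung, Malle and Maróti [HMM] ask whether, for every $p$, the group $P$ is cyclic exactly when $|X|=e+(p-1)/e$ for some divisor $e$ of $p-1$. Sambale [S] gives a different criterion for cyclic defect groups, in terms of the sizes of families of $p$-conjugate characters.

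### What is new

We prove both directions of Theorem A without the classification, without induction on $|G|$, and without the theory of cyclic blocks. No result of [RSV] is used.

The main idea is as follows. For $p\le3$, choose signs $a_\chi\equiv\chi(1)\pmod p$ and form $s=\sum_{\chi\in X}a_\chi\chi$. Every value of $s$ is an integer multiple of $p$. Hence

$$|X|-p=\frac1{|G|}\sum_{g\in G}s(g)\bigl(s(g)-p\bigr)$$

is an average of nonnegative terms. If $|X|=p$, then $s$ takes only the values $0$ and $p$, and its restriction to $P$ has norm less than $p^2$. But this restriction involves every irreducible character of $P/\Phi(P)$, so $P$ is cyclic.

The argument also gives the following extension to all primes, which appears to be new. For an integer $n$, let $\|n\|$ be the distance from $n$ to the nearest multiple of $p$.

**Theorem B.** *Let $p$ be any prime dividing $|G|$. For every $t\in\{1,\dots,p-1\}$,*

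$$\sum_{1_G\ne\chi\in X}\|t\chi(1)\|^2\ \ge\ t(p-t).$$

*Equality holds for some such $t$ if and only if $P$ is cyclic.*

For $p\le3$ the two sides are $|X|-1$ and $p-1$, so Theorem B specializes to Theorem A.

## 2. Standard facts

We write $[\ ,\ ]$ for the inner product of class functions and $\chi_H$ for restriction to a subgroup $H$. A generalized character is an integer combination of irreducible characters.

Fix a maximal ideal $\mathfrak p$ containing $p$ in the ring of algebraic integers. All congruences are modulo $\mathfrak p$. Between rational integers they are congruences modulo $p$. Put

$$\rho=\sum_{\chi\in B}\chi(1)\chi .$$

Apart from elementary group theory and character theory, we use only the following classical facts.

**(F1)** By definition [N1, Definition 3.1], an irreducible character $\chi$ lies in $B$ if and only if $|g^G|\chi(g)/\chi(1)\equiv|g^G|$ for every conjugacy class $g^G$. In particular, $\chi(x)\equiv\chi(1)$ for all $\chi\in B$ and $x\in\mathbf C_G(P)$, because then $p\nmid|x^G|$.

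**(F2)** The set $B$ is stable under $\mathcal G$; see [N1, Theorem 3.19]. Since $\mathcal G$ is abelian and preserves degrees, $X$ is also stable under $\mathcal G$.

**(F3)** The block idempotent $|G|^{-1}\sum_{g}\rho(g^{-1})g$ has $\mathfrak p$-integral coefficients and is supported on elements of $p'$-order [N1, Corollaries 3.7 and 3.8]. Thus $\rho(g)\equiv0$ for all $g\in G$, and $\rho$ vanishes on $P\setminus\{1\}$.

**(F4)** The dimension $\rho(1)$ of the principal block has $p$-part exactly $|P|$ [N1, Theorem 3.28].

**(F5)** (Brauer's characterization of characters [I, Theorem 8.4].) A class function is a generalized character if its restriction to every nilpotent subgroup is one.

The order of $\sigma$ is a power of $p$, since $1+p$ has $p$-power order modulo $|P|$. Every nontrivial $\langle\sigma\rangle$-orbit therefore has length divisible by $p$. So let $Y$ be a $\sigma$-stable set of irreducible characters of a subgroup of $G$, and let $f$ be a function from $Y$ to the algebraic integers with $f(\psi^\sigma)\equiv f(\psi)$ for all $\psi\in Y$. Then

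$$\sum_{\psi\in Y}f(\psi)\ \equiv\sum_{\psi\in Y,\ \psi^\sigma=\psi}f(\psi). \tag{1}$$

## 3. An inequality whose equality case forces cyclicity

In this section and the next, $p$ is any prime dividing $|G|$.

**Proposition 1.** *Let $t$ be an integer prime to $p$. For $\chi\in X$, choose integers $a_\chi\equiv t\chi(1)$ that are constant on $\mathcal G$-orbits. Then*

$$\sum_{\chi\in X}a_\chi^2\ \ge\ p\,a_{1_G},$$

*and if equality holds then $P$ is cyclic.*

*Proof.* Put $s=\sum_{\chi\in X}a_\chi\chi$.

*Step 1: $s(g)\in p\mathbb Z$ for all $g\in G$.*

The value $s(g)$ is an algebraic integer fixed by $\mathcal G$, so it is a rational integer. If $\zeta$ is a $|G|$-th root of unity, then $\zeta^\sigma/\zeta$ has $p$-power order and is therefore congruent to $1$. It follows that $\chi^\sigma(g)\equiv\chi(g)$ for every character $\chi$.

Apply (1) with $Y=B$ and $f(\chi)=\chi(1)\chi(g)$, and discard the terms with $p\mid\chi(1)$. Together with (F3), this gives

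$$s(g)\equiv t\sum_{\chi\in X}\chi(1)\chi(g)\equiv t\rho(g)\equiv0 .$$

*Step 2: $[s_P,\lambda]\not\equiv0$ for all $\lambda\in\operatorname{Irr}(P/\Phi(P))$.*

Such a character $\lambda$ is linear and satisfies $\lambda^\sigma=\lambda^{p+1}=\lambda$. Hence $[(\chi^\sigma)_P,\lambda]=[\chi_P,\lambda]$ for all $\chi\in B$. Apply (1) with $Y=B$ and $f(\chi)=\chi(1)[\chi_P,\lambda]$. Since $\rho$ vanishes on $P\setminus\{1\}$, we get

$$[s_P,\lambda]\equiv t\,[\rho_P,\lambda]=t\,\frac{\rho(1)}{|P|}.$$

The right-hand side is prime to $p$ by (F4).

*Step 3: positivity.*

By Step 1, $s(g)(s(g)-p)\ge0$ for all $g$. Therefore

$$\sum_{\chi\in X}a_\chi^2-p\,a_{1_G}=[s,s]-p[s,1_G]=\frac1{|G|}\sum_{g\in G}s(g)\bigl(s(g)-p\bigr)\ \ge\ 0 .$$

Suppose that equality holds. Then every value of $s$ is $0$ or $p$. By Step 2 with $\lambda=1_P$, the function $s_P$ is not constantly $p$. Hence

$$[s_P,s_P]<p^2. \tag{2}$$

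On the other hand, Step 2 shows that each of the $|P:\Phi(P)|$ irreducible characters of $P/\Phi(P)$ has a nonzero integer coefficient in $s_P$. Thus

$$|P:\Phi(P)|\le[s_P,s_P]<p^2 .$$

So $P/\Phi(P)$ is cyclic, and therefore $P$ is cyclic. ∎

## 4. Groups with a cyclic Sylow subgroup

**Proposition 2.** *Suppose that $P$ is cyclic. Then there are $t\in\{1,\dots,p-1\}$ and integers $b_\chi\equiv t\chi(1)$, for $\chi\in X$, such that*

$$\sum_{1_G\ne\chi\in X}b_\chi^2\ \le\ t(p-t).$$

*Proof.* Write $g_p$ for the $p$-part of $g\in G$. Define a class function $\theta$ by

$$\theta(g)=\begin{cases}p&\text{if $g_p$ generates a Sylow $p$-subgroup of $G$,}\\ 0&\text{otherwise.}\end{cases}$$

Let $E=Q\times H$ be a nilpotent subgroup of $G$, where $Q$ is a $p$-group and $H$ is a $p'$-group. If $|Q|<|P|$, then $\theta_E=0$. Otherwise $\theta_E$ is $p\cdot1_E$ minus the inflated regular character of $E/(\Phi(Q)\times H)$, a group of order $p$. By (F5), $\theta$ is a generalized character. Hence the numbers

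$$b_\chi=[\chi,\theta]\qquad(\chi\in\operatorname{Irr}(G))$$

are integers. Put $t=b_{1_G}$. Since $\theta^2=p\theta$, we have $[\theta,\theta]=pt$, and so

$$\sum_{1_G\ne\chi\in\operatorname{Irr}(G)}b_\chi^2=t(p-t).$$

It remains to show that $1\le t\le p-1$ and that $b_\chi\equiv t\chi(1)$ for $\chi\in X$.

Let $N=\mathbf N_G(P)$, $C=\mathbf C_G(P)$ and $e=|N:C|$. As $P$ is a central Sylow subgroup of $C$, we have $C=P\times K$ for a $p'$-group $K$. Put $M=\Phi(P)\times K$, a subgroup of index $p$ in $C$.

The elements $g\in G$ with $\langle g_p\rangle=P$ are exactly those of $C\setminus M$. The support of $\theta$ is therefore the disjoint union of $|G:N|$ conjugates of $C\setminus M$. For every $\chi\in\operatorname{Irr}(G)$, this gives

$$e\,b_\chi=\frac p{|C|}\sum_{g\in C\setminus M}\chi(g)=p\,[\chi_C,1_C]-[\chi_M,1_M]. \tag{3}$$

Taking $\chi=1_G$ shows that $et=p-1$. In particular $1\le t\le p-1$.

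Now let $\chi\in X$. A character $\lambda\in\operatorname{Irr}(C/K)$ is $\sigma$-fixed exactly when $\lambda^p=1_C$, that is, when $\lambda\in\operatorname{Irr}(C/M)$. Since $\chi^\sigma=\chi$, we may apply (1) with $Y=\operatorname{Irr}(C/K)$ and $f(\lambda)=[\chi_C,\lambda]$. We obtain

$$[\chi_M,1_M]=\sum_{\lambda\in\operatorname{Irr}(C/M)}[\chi_C,\lambda]\ \equiv\sum_{\lambda\in\operatorname{Irr}(C/K)}[\chi_C,\lambda]=[\chi_K,1_K].$$

By (F1),

$$|K|\,[\chi_K,1_K]=\sum_{x\in K}\chi(x)\equiv|K|\,\chi(1),$$

and so $[\chi_K,1_K]\equiv\chi(1)$. Thus (3) gives $e\,b_\chi\equiv-\chi(1)$. Multiplying by $-t$ and using $et\equiv-1$, we get $b_\chi\equiv t\chi(1)$. ∎

## 5. Proofs of the theorems

**Proof of Theorem A.** For $\chi\in X$, put $a_\chi=1$ if $\chi(1)\equiv1$, and $a_\chi=-1$ otherwise. Since $p\le3$, we have $a_\chi\equiv\chi(1)$. These coefficients depend only on the degree, so they are constant on $\mathcal G$-orbits. Proposition 1 with $t=1$ shows that $|X|\ge p$, and that $P$ is cyclic if $|X|=p$.

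Conversely, suppose that $P$ is cyclic. The integers $b_\chi$ of Proposition 2 are nonzero for $\chi\in X$, so

$$|X|-1\le t(p-t)=p-1,$$

where the last equality uses $p\le3$. Hence $|X|=p$. ∎

**Proof of Theorem B.** Fix $t\in\{1,\dots,p-1\}$. Put $a_{1_G}=t$. For $1_G\ne\chi\in X$, let $a_\chi$ be the integer in $(-p/2,p/2]$ congruent to $t\chi(1)$, so that $|a_\chi|=\|t\chi(1)\|$. These coefficients are constant on $\mathcal G$-orbits. Proposition 1 gives

$$t^2+\sum_{1_G\ne\chi\in X}\|t\chi(1)\|^2\ge pt,$$

and shows that equality forces $P$ to be cyclic.

Conversely, if $P$ is cyclic, take $t$ and $b_\chi$ from Proposition 2. Then $\|t\chi(1)\|\le|b_\chi|$ for all $\chi\in X$, so equality holds for this $t$. ∎

## 6. Remarks

**Examples.** For $G=A_5$ and $p=3$, the characters in $X$ have degrees $1,4,5$. The function $s=1_G+\chi_4-\chi_5$ equals $3$ on the elements of order $3$ and $0$ elsewhere. For $G=A_5$ and $p=5$, the degrees are $1,3,3,4$. Taking $t=2$ in Theorem B gives the equality $1+1+4=2\cdot3$.

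**Sources of the ideas.** The character $\rho$ is used in [RSV, Lemma 1.4], following an argument of Gow, to show that $p$ divides $|X|$ when $p\le3$. Counting $\sigma$-orbits as in (1) is standard; see [NT]. Step 2 of Proposition 1 is close to [RSV, Lemma 2.4], which implies that every irreducible character of $P/\Phi(P)$ lies under a member of $X$. The function $\theta$ is of a kind familiar from the theory of exceptional characters. The ingredient that replaces the classification is the positivity argument in Step 3. It was suggested by Burnside's theorem that a nonlinear irreducible character has a zero.

**Scope.** Step 3 depends on the trivial character belonging to the block. We make no claim about the conjectured version of Theorem A for arbitrary blocks [RSV, Conjecture B]. The auxiliary statement on simple groups [RSV, Theorem C] is not needed here and is not reproved. Theorem B uses the degrees modulo $p$ of the members of $X$, and not only their number, so it does not settle the question in [HMM].
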